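\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the Gaiffi--Serventi formulas\\
for maximal models of root arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of the formulas of Gaiffi and Serventi
\cite{GS1} for the Poincar\'e series of the maximal De Concini--Procesi models
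of types $A$, $B$ $(=C)$ and $D$.

A wonderful model \cite{DCP} turns a subspace arrangement into a divisor with
normal crossings without changing its complement. The maximal model is the one
in which every intersection of the subspaces is blown up. For a hyperplane
arrangement, its Poincar\'e polynomial is now also known as the Chow polynomial
of the underlying matroid (see \cite{FMSV}).

Let us recall the result of \cite{GS1} in type $A$. Take the series $a$, with
constant term $1$, which solves
\[
 a(g_1,g_2,\dots)=\frac{e^{g_1a(g_2,g_3,\dots)}-1}{g_1}.
\]
In $e^{g_0a}-1$, discard the monomials which involve some $g_j$ but miss a $g_i$
with $1\le i<j$. Then write $t$ for $g_0$, and $\frac{q^r-q}{q-1}t^r$ for
$g_i^r$ ($i,r\ge1$). The outcome is the exponential generating function of the
Poincar\'e polynomials of the maximal models.

The proof in \cite{GS1}, which is the only one we know of, starts from
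Yuzvinsky's monomial basis \cite{Yuz} of the cohomology ring. It encodes the
supports of the monomials by levelled forests, and obtains the recursions by
cutting off roots while keeping track of automorphisms. Later papers give other
formulas for the same polynomials. In \cite{GS2} a blow-up recursion leads to
sums of products of Stirling numbers, and in \cite{KK} a functional equation in
type $A$ is derived from moduli of multiscale differentials. For minimal models
see \cite{PS} and its references.

Our observation is that the formulas of \cite{GS1} are what one gets by
iterating the blow-up recursion, with a new variable at each step to record the
codimension. In type $A$ one step is just the change of variable
$x\mapsto(e^{gx}-1)/g$ in a generating function, and $a$ is the composite of
these changes of variable, evaluated at $x=1$. Types $B$ and $D$ are the values
at $y=0$ and $y=1$ of one similar identity. Thus we need neither a presentation
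nor a basis of the cohomology ring, and the only objects we count are (signed)
set partitions.

The ingredients are known. The blow-up recursion is the one used in
\cite[Section 5]{GS2}. The link between set partitions and iterated exponentials
is classical (see \cite{Bell}, \cite[Section 5.1]{Sta}, and \cite{ER} for signed
partitions), and our series $Z(\Lc)$ is a variant of Ehrenborg's quasi-symmetric
function of a poset \cite{Ehr}. The arrangements lying between $D_n$ and $B_n$
are standard (see \cite[Section 6.4]{OT}), and it was shown in \cite{DHMPR} that
their Chow polynomials form an arithmetic progression.

Section \ref{sec:basic} sets up the iteration and Section \ref{sec:main} proves
the formulas (Theorems \ref{teo:A} and \ref{teo:BD}). We define the series by
their recursions, whereas \cite{GS1} introduces them as sums over forests.
Section \ref{sec:forests} checks that the two definitions agree, and forests
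appear nowhere else. Section \ref{sec:induced} covers the arrangements tensored
by $\C^h$.

\section{Basic Notions}\label{sec:basic}

\subsection{Maximal models}

By an \textbf{arrangement} in a finite dimensional complex vector space $V$ we
mean a finite set $\Lc$ of subspaces, called \textbf{flats}, which contains $V$
and is closed under intersection. A set of hyperplanes stands for the set of all
their intersections. The \textbf{restriction} to a flat $X$ is the arrangement
$\Lc^X=\{X'\in\Lc: X'\subseteq X\}$ in $X$.

The \textbf{maximal model} $Y_\Lc$ is the closure of the image of the natural map
\[
 V\setminus\bigcup_{X\ne V}X\longrightarrow V\times\prod_{X\ne V}\mathbb P(V/X),
\]
where $X$ runs over the proper flats. We put
\[
 P(\Lc)=\sum_i \rk H^{2i}(Y_\Lc,\Z)\,q^i,\qquad
 w_r=\frac{q^r-q}{q-1}=q+\dots+q^{r-1}\quad(r\ge1).
\]
The only fact about wonderful models that we use is their construction by
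blow-ups.

\begin{teo}[see {\cite[Section 3]{DCP}}]\label{teo:DCP}
The variety $Y_\Lc$ is smooth. If $X$ is maximal among the proper flats, then
$Y_\Lc$ is the blow-up of $Y_{\Lc\setminus\{X\}}$ along a closed subvariety
isomorphic to $Y_{\Lc^X}$.
\end{teo}

Blowing up a smooth variety along a smooth centre $W$ of codimension $r$ adds to
$H^i$ the summands $H^{i-2j}(W)$, $1\le j\le r-1$ (see
\cite[Chapter 4, Section 6]{GH}). Hence deleting a maximal proper flat $X$
lowers $P$ by $w_{\codim X}P(\Lc^X)$. Let us delete all the proper flats, in
order of decreasing dimension. When $X$ is deleted, the flats inside it are
still present, and at the end the model is $V$. Therefore, as in
\cite[Section 5]{GS2},
\begin{equation}\label{eq:P}
 P(\Lc)=1+\sum_{X\ne V}w_{\codim X}\,P(\Lc^X).
\end{equation}

\subsection{Series in infinitely many variables}

We work with formal power series over $\Q$ in $g_0,g_1,g_2,\dots$. The
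\textbf{$k$-th truncation} of a series $f$ is obtained by setting $g_i=0$ for
all $i>k$, and $f$ is determined by its truncations. The \textbf{shift} $f[j]$
is obtained by replacing every $g_i$ with $g_{i+j}$.

\begin{defin}[see \cite{GS1}]\label{def:sigma}
The linear map $\sigma$ is given by
\[
 \sigma(g_0^{r_0}g_1^{r_1}\cdots g_k^{r_k})
 =w_{r_1}\cdots w_{r_k}\,t^{r_0+\dots+r_k}
 \qquad(k,r_0\ge0;\ r_1,\dots,r_k\ge1)
\]
and vanishes on all other monomials (the ``bad'' ones).
\end{defin}

Only finitely many monomials of each degree survive, so $\sigma$ sends every
series to an element of $\Q[q][[t]]$.

Now we imitate (\ref{eq:P}), with a new variable at each step. For an
arrangement $\Lc$ in a space $V$ of dimension $n$, we set
\begin{equation}\label{eq:Z}
 Z_0(\Lc)=g_0^n,\qquad
 Z_k(\Lc)=\sum_{X\in\Lc}g_k^{\codim X}\,Z_{k-1}(\Lc^X).
\end{equation}
Each $Z_k(\Lc)$ is a homogeneous polynomial of degree $n$ in $g_0,\dots,g_k$,
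and it reduces to $Z_{k-1}(\Lc)$ at $g_k=0$. These polynomials are therefore the
truncations of one series $Z(\Lc)$.

\begin{prop}\label{prop:sigma}
We have $\sigma Z(\Lc)=P(\Lc)\,t^n$.
\end{prop}

\begin{proof}
Let $\theta_k(\Lc)$ be the image under $\sigma$ of the sum of the terms of
$Z_k(\Lc)$ divisible by $g_1\cdots g_k$, so that
$\sigma Z(\Lc)=\sum_{k\ge0}\theta_k(\Lc)$. By (\ref{eq:Z}),
\[
 \theta_0(\Lc)=t^n,\qquad
 \theta_k(\Lc)=\sum_{X\ne V}w_{\codim X}\,t^{\codim X}\,\theta_{k-1}(\Lc^X).
\]
Summing over $k$, we see that $t^{-n}\sigma Z(\Lc)$ satisfies the recursion
(\ref{eq:P}). The claim follows by induction on $n$.
\end{proof}

\section{Maximal Models of the Classical Root Arrangements}\label{sec:main}

\subsection{Type $A_{n-1}$}

Let $\A_n$ be the arrangement of the hyperplanes $z_i=z_j$ in $\C^n$. (Dividing
by the diagonal line would only remove a factor $\C$ from the model.) Let $a$ be
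the series in $g_1,g_2,\dots$ with constant term $1$ such that
\begin{equation}\label{eq:a}
 a=E_1(a[1]),\qquad\text{where}\quad
 E_k(x)=\frac{e^{g_kx}-1}{g_k}=\sum_{j\ge1}g_k^{j-1}\frac{x^j}{j!}.
\end{equation}
This equation defines each truncation of $a$ in terms of the preceding one. We
put $\widetilde p_A=e^{g_0a}-1$.

\begin{teo}\label{teo:A}
We have $\widetilde p_A=\sum_{n\ge1}Z(\A_n)/n!$, and therefore
\[
 \sigma(\widetilde p_A)=\sum_{n\ge1}P(\A_n)\frac{t^n}{n!}.
\]
\end{teo}

\begin{proof}
Let $G_k(x)=\sum_{n\ge1}Z_k(\A_n)x^n/n!$, so that $G_0(x)=e^{g_0x}-1$. Both
$G_k$ and $E_k$ lie in $\Q[x][[g_0,\dots,g_k]]$, so we may substitute for $x$
series with nonzero constant term.

The flats of $\A_n$ correspond to the partitions of $\{1,\dots,n\}$. A block of
size $j$ contributes $j-1$ to the codimension, so the flats with $m$ blocks,
weighted by $g_k^{\codim X}$, have exponential generating function
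$E_k(x)^m/m!$. The restriction to such a flat is isomorphic to $\A_m$. Thus
(\ref{eq:Z}) says that
\[
 G_k(x)=G_{k-1}(E_k(x)).
\]
Fix $k$, and let $a_j$ be the $k$-th truncation of $a[j]$. By (\ref{eq:a}),
\begin{equation}\label{eq:aj}
 a_k=1,\qquad a_{j-1}=E_j(a_j)\quad(1\le j\le k).
\end{equation}
Hence
\[
 G_k(1)=G_k(a_k)=G_{k-1}(a_{k-1})=\dots=G_0(a_0)=e^{g_0a_0}-1.
\]
This is the $k$-th truncation of the first identity. The second identity follows
from Proposition \ref{prop:sigma}.
\end{proof}

\subsection{An Example}

Since $w_1=0$, the only terms of degree $5$ in $5!\,\widetilde p_A$ which
$\sigma$ does not kill are
\[
 g_0^5+25\,g_0^3g_1^2+15\,g_0^2g_1^3+g_0g_1^4+25\,g_0g_1^2g_2^2.
\]
They give
\[
 P(\A_5)=1+25w_2+15w_3+w_4+25w_2^2=1+41q+41q^2+q^3,
\]
in agreement with \cite[Section 3.2]{GS1}.

\subsection{Types $B_n$ and $D_n$}

Let $\B_{r,s}$ be the arrangement in $\C^{r+s}$ formed by all the hyperplanes
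$z_i=\pm z_j$ ($i\ne j$) and by the hyperplanes $z_i=0$ with $i\le r$. We call
the last $s$ indices \textbf{marked}. The root arrangement of type $B_n$ (or
$C_n$) is $\B_{n,0}$, and that of type $D_n$ is $\B_{0,n}$.

A flat $X$ of $\B_{r,s}$ is given by the set $N$ of indices whose coordinates
vanish on $X$, together with a partition of the other indices into signed
blocks. On a block the coordinates agree up to prescribed signs, and a block of
size $j$ admits $2^{j-1}$ prescriptions. The set $N$ can be anything except a
single marked index. Indeed, a marked coordinate can be forced to vanish only
together with another one, while any two coordinates vanish on
$\{z_i=z_j\}\cap\{z_i=-z_j\}$.

The flat $X$ has one coordinate $u_I$ for each block $I$. The hyperplanes of
$\B_{r,s}$ not containing $X$ cut out on it all the hyperplanes $u_I=\pm u_J$
and some of the hyperplanes $u_I=0$. The hyperplane $u_I=0$ occurs exactly when
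$N\ne\emptyset$, or $|I|\ge2$, or $I$ is an unmarked singleton. So the
restriction to $X$ is again of the form $\B_{r',s'}$: its marked indices are the
marked singleton blocks if $N=\emptyset$, and it has none if $N\neq\emptyset$.

Let $b$ and $d$ be the series in $g_1,g_2,\dots$ with constant term $0$ defined,
one truncation at a time, by
\begin{equation}\label{eq:bd}
 1+b=e^{g_1a[1]/2}\,(1+b[1]),\qquad 2+d=e^{g_1a[1]/2}\,(2+d[1])-g_1.
\end{equation}
These are the recursions of \cite[Sections 3.3 and 3.4]{GS1}, with the terms
regrouped. We put
\[
 Q_B=e^{g_0a/2}(1+b)-1,\qquad Q_D=e^{g_0a/2}(2+d)-2.
\]

\begin{teo}\label{teo:BD}
We have
\[
 Q_B=\sum_{n\ge1}\frac{Z(\B_{n,0})}{2^nn!},\qquad
 Q_D=\sum_{n\ge1}\frac{Z(\B_{0,n})}{2^{n-1}n!},
\]
and therefore
\[
 \sigma(Q_B)=\sum_{n\ge1}P(\B_{n,0})\frac{t^n}{2^nn!},\qquad
 \sigma(Q_D)=\sum_{n\ge1}P(\B_{0,n})\frac{t^n}{2^{n-1}n!}.
\]
\end{teo}

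\begin{proof}
We use exponential generating functions in which $(x-y)/2$ counts the unmarked
indices and $y/2$ the marked ones, so that an index of either kind is counted by
$x/2$. In $\Q[x,y][[g_0,\dots,g_k]]$, let
\[
 F_k(x,y)=\sum_{r,s\ge0}Z_k(\B_{r,s})\frac{(x-y)^ry^s}{2^{r+s}\,r!\,s!},
 \qquad\text{so that}\quad F_0(x,y)=e^{g_0x/2}.
\]
With $g_k$ recording codimension, the generating function of a signed block is
$\sum_{j\ge1}(2g_k)^{j-1}(x/2)^j/j!=E_k(x)/2$. Marked singletons account for
$y/2$ of it, and the other blocks for $(E_k(x)-y)/2$. The generating function of
a nonempty set $N$ is $e^{g_kx/2}-1-g_ky/2$. Separating the cases $N=\emptyset$
and $N\ne\emptyset$ in (\ref{eq:Z}), we get
\begin{equation}\label{eq:F}
 F_k(x,y)=F_{k-1}(E_k(x),y)
 +\Bigl(e^{g_kx/2}-1-\frac{g_ky}{2}\Bigr)F_{k-1}(E_k(x),0).
\end{equation}
Fix $k$, take $a_j$ as in (\ref{eq:aj}) and put $\varepsilon_j=e^{g_ja_j/2}$.
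Then $F_0(a_0,y)=\varepsilon_0$, and (\ref{eq:F}) gives, for $1\le j\le k$,
\[
 F_j(a_j,y)=F_{j-1}(a_{j-1},y)
 +\Bigl(\varepsilon_j-1-\frac{g_jy}{2}\Bigr)F_{j-1}(a_{j-1},0).
\]
By induction on $j$,
\[
 F_j(a_j,y)=\varepsilon_0\cdots\varepsilon_j
 -\frac y2\sum_{i=1}^j g_i\,\varepsilon_0\cdots\varepsilon_{i-1}.
\]
On the other hand, applying (\ref{eq:bd}) $k$ times shows that the $k$-th
truncations of $1+Q_B$ and $2+Q_D$ are
\[
 \varepsilon_0\cdots\varepsilon_k\qquad\text{and}\qquad
 2\,\varepsilon_0\cdots\varepsilon_k
 -\sum_{i=1}^k g_i\,\varepsilon_0\cdots\varepsilon_{i-1}.
\]
Since $a_k=1$, these are $F_k(1,0)$ and $2F_k(1,1)$. This proves the first two
identities, and Proposition \ref{prop:sigma} gives the other two.
\end{proof}

\begin{rem}
The series $\sigma(Q_D)$ begins with $t+(1+q)t^2/4$. The initial term $qt^2/4$
printed in the arXiv version of \cite{GS1} should be corrected accordingly,
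since $Q_D$ contains $g_0^2/4$ as well as $g_1^2/4$.
\end{rem}

\section{Sums over forests}\label{sec:forests}

We recall how the three series are introduced in \cite{GS1}. Consider nonempty
finite rooted forests $\Gamma$, up to isomorphism. An isolated vertex is a leaf,
and $l(v)$ denotes the level of a vertex $v$, the roots being on level $1$. A
possibly empty set of non-leaf vertices, forming a path that descends from a
root, is declared \textbf{strong}; all other vertices are \textbf{weak}. No weak
vertex may have a leaf as its only child (there are no ``trivial tails''). Let
$o(v)$ be the number of weak children of $v$, let $\nu(\Gamma)$ be the number of
weak vertices without a weak parent, and put
\[
 m_\Gamma=g_0^{\#\{\text{weak roots}\}}
 \prod_{v\text{ strong}}g_{l(v)}^{o(v)}
 \prod_{v\text{ weak, not a leaf}}g_{l(v)}^{o(v)-1}.
\]
We say that every such forest has type $B$. It also has type $A$ if it has no
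strong vertices, and type $D$ if every strong vertex has at least two leaves
below it. The series of \cite{GS1} are the three sums below.

\begin{prop}
We have
\[
 \widetilde p_A=\sum_{\text{type }A}\frac{m_\Gamma}{|\Aut\Gamma|},\qquad
 Q_B=\sum_{\text{type }B}\frac{2^{-\nu(\Gamma)}m_\Gamma}{|\Aut\Gamma|},\qquad
 Q_D=2\sum_{\text{type }D}\frac{2^{-\nu(\Gamma)}m_\Gamma}{|\Aut\Gamma|}.
\]
\end{prop}

\begin{proof}
By (\ref{eq:Z}), $Z(\Lc)$ is the sum of the monomials
$g_0^{\dim X_0}\prod_{i\ge1}g_i^{\dim X_i-\dim X_{i-1}}$ over the sequences of
flats $X_0\subseteq X_1\subseteq\cdots$ which are eventually equal to $V$. For a
root arrangement in $\C^n$, place on level $i+1$ the blocks of $X_i$, as weak
vertices, and its set $N$, if nonempty, as a strong vertex. Join consecutive
levels by inclusion, and shrink each maximal path of weak singletons to its top
vertex. The result is a forest $\Gamma$ of the corresponding type, with leaves
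labelled $1,\dots,n$. The monomial of the sequence is $m_\Gamma$, because
$\dim X_i$ is the number of blocks of $X_i$.

In type $A$ each labelled forest arises once. In types $B$ and $D$ it arises
$2^{n-\nu(\Gamma)}$ times: the signs are chosen on the $\nu(\Gamma)$ topmost weak
vertices, which partition $\{1,\dots,n\}$, and are inherited below them. Since
$\Gamma$ has $n!/|\Aut\Gamma|$ distinct labellings, the claim follows from
Theorems \ref{teo:A} and \ref{teo:BD}.
\end{proof}

The coefficient of $g_0$ in $\widetilde p_A$ is $a$, and at $g_0=0$ the series
$Q_B$ and $Q_D$ become $b$ and $d$. On the forest side these operations select
the single trees, with a strong root in the last two cases. Hence the three tree
sums of \cite{GS1} equal $a$, $b$ and $d$, and so they satisfy (\ref{eq:a}) and
(\ref{eq:bd}). We have now recovered Theorems 3.1--3.4 of \cite{GS1} and their
type $D$ counterparts in their original form.

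\section{Induced arrangements}\label{sec:induced}

For $h\ge1$, let $\Lc_h$ be the arrangement in $V\otimes\C^h$ with flats
$X\otimes\C^h$, $X\in\Lc$. Tensoring commutes with restriction and multiplies
codimensions by $h$, so the polynomials $P(\Lc_h)$ satisfy (\ref{eq:P}) with
$w_{hr}$ in place of $w_r$. Let $\sigma_h$ be obtained by the same replacement in
Definition \ref{def:sigma}. The proof of Proposition \ref{prop:sigma} does not
use the values of the $w_r$, so it gives
\[
 \sigma_hZ(\Lc)=P(\Lc_h)\,t^{\dim V}.
\]
By Theorems \ref{teo:A} and \ref{teo:BD}, the Poincar\'e series of the induced
maximal models of types $A$, $B$ and $D$ are therefore
$\sigma_h(\widetilde p_A)$, $\sigma_h(Q_B)$ and $\sigma_h(Q_D)$. This is the
result of \cite[Section 4]{GS1}.

\end{document}
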